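# Exact decay law of the pseudo-Goldstone gap in a $\mathbb Z_n$ symmetry broken supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optical lattice with $1/n$ of the stripe period pins the stripe phase of a spin-orbit-coupled Bose-Einstein condensate and gaps its crystal Goldstone mode. Numerical work showed that the gap falls quickly with $n$, but could not distinguish an exponential from a power law. We derive the decay law within Gross-Pitaevskii theory. At any fixed lattice depth $V_0\neq0$ and large $n$, there are exactly $n$ ground states, and the gap is asymptotic to $|V_0|^{1/2}n^{3/2}e^{-\kappa n}$ times an explicit constant. Here $\kappa$ is the distance from the real axis to the nearest singularity of the lattice-free stripe. The law is proved for weak Raman coupling at any density, and throughout the stripe phase at low density. An exponential upper bound holds for every nondegenerate stripe. We also obtain the barrier between the ground states and the weak-lattice gap for every $n$.

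## I. INTRODUCTION

The stripe phase of a spin-orbit-coupled Bose-Einstein condensate is a supersolid, with one gapless branch for broken gauge symmetry and another for broken translation symmetry [1–4]. A commensurate lattice turns the second branch into a gapped pseudo-Goldstone mode. Li *et al.* [5] computed this gap for equal lattice and stripe periods, and Ref. [6] gives a recent overview. Discrete degeneracy of commensurate stripes was also found in tight-binding models [7].

Guo and Zhu [8] studied a lattice with $1/n$ of the stripe period. They identified $n$ degenerate states by evaluating the lattice energy on rigid translates of the stripe, and calculated the gap $\Delta_n$ numerically. Both $1.504\,e^{-1.935n}$ and $0.2175\,n^{-2.873}$ fitted their data, so the decay law remained open. There are two obstacles to finding it. The stripe is not known in closed form, so its high harmonics could oscillate or vanish. In addition, a lattice of fixed depth deforms the condensate by a power of $1/n$, which is far larger than the pinning energy one wants to compute.

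In this work we overcome both obstacles and show that

$$
\boxed{\;\Delta_n=\sqrt{\frac{32k^2|V_0|}{G\chi}}\;n^{3/2}e^{-\kappa n}\,[1+o(1)],\qquad n\to\infty .\;}\tag{1}
$$

Here $\pi/k$ is the stripe period and $G$ is the density interaction energy. The susceptibility $\chi$ and the rate $\kappa$ belong to the lattice-free stripe. The depth $V_0$ is fixed and need not be small.

Several ideas come from earlier work. Pinning that decreases exponentially with the order of commensurability is familiar from charge density waves [9]. Expressing a squared gap as a curvature divided by a susceptibility goes back to Gell-Mann, Oakes and Renner [10]. We borrow from the theory of rapidly forced systems the removal of fast oscillations up to an exponentially small remainder [11], and the use of estimates close to a complex pole [12]. Movable poles were used to analyze convolution recurrences in Ref. [13]. The low orders of the stripe's expansion in the Raman coupling are due to Martone and Stringari [14].

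Section II defines the model. Section III determines the high harmonics of the stripe. Section IV derives the pinning potential and counts the ground states, and Sec. V obtains the gap. We conclude in Sec. VI.

## II. MODEL AND STRIPE PHASE

We use the model of Ref. [8] in recoil units. Let $y=kx$, let $\omega=\Omega/2>0$ be half the Raman coupling, and let $\langle\cdot\rangle$ denote the average over $0\le y\le\pi$. The energy per particle is

$$
E=\Big\langle \Psi^\dagger\big[(-ik\partial_y-\sigma_z)^2+\omega\sigma_x+V\big]\Psi+\frac G2(\Psi^\dagger\Psi)^2+\frac{G_s}2(\Psi^\dagger\sigma_z\Psi)^2\Big\rangle ,\tag{2}
$$

with $V=V_0\cos2ny$. For mean density $\bar\rho$, the couplings are $G=\bar\rho(g+g_{\uparrow\downarrow})/2>0$ and $G_s=\bar\rho(g-g_{\uparrow\downarrow})/2>0$. As in Ref. [8], states contain only odd harmonics $e^{ily}$. A *ground state* is a minimizer in this class with $\langle\Psi^\dagger\Psi\rangle=1$.

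The energy is invariant under $\mathcal T:\Psi\to\sigma_x\Psi^*$ and $\mathcal R:\Psi(y)\to\Psi^*(-y)$. A $\mathcal T$-invariant state has the form $\Psi=(\psi,\psi^*)^T/\sqrt2$, and its Gross-Pitaevskii equation (GPE) is

$$
K\psi+N(\psi)+V\psi=0,\qquad K=(-ik\partial_y-1)^2,\qquad N(\psi)=\omega\psi^*+(G|\psi|^2-\mu)\psi .\tag{3}
$$

Write a perturbation as $\delta\Psi=(\zeta_++i\zeta_-,\ \zeta_+^*+i\zeta_-^*)^T/\sqrt2$, and set $(f,f')=\mathrm{Re}\langle f^*f'\rangle$. The quadratic part of $E-\mu\langle\Psi^\dagger\Psi\rangle$ is $(\zeta_+,L_+\zeta_+)+(\zeta_-,L_-\zeta_-)$, where

$$
L_+\zeta=L\zeta+2G\,\mathrm{Re}(\psi^*\zeta)\,\psi,\qquad L_-\zeta=L\zeta+2G_s\,\mathrm{Im}(\psi^*\zeta)\,i\psi,\tag{4}
$$

and $L\zeta=(K+V+G|\psi|^2-\mu)\zeta+\omega\zeta^*$.

Our argument rests on two properties of the problem at $V_0=0$.

**(S) Nondegenerate stripe.** The ground state is unique up to phase and translation. It can be chosen invariant under $\mathcal T$ and $\mathcal R$, so that $\psi_0=\sum_l a_le^{ily}$ with real $a_l$. The operator $L_+$ is positive definite on $\{\psi_0,\psi_0'\}^\perp$, and $L_-$ is positive definite on $\psi_0^\perp$.

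**(P) Simple pole.** There are $\kappa,a_+,a_->0$ such that

$$
\lim_{l\to+\infty}a_{\pm l}\,e^{\kappa l}=\pm a_\pm,\qquad Ga_+a_-=8k^2 .
$$

Write $|\psi_0|^2=\sum_n\rho_ne^{2iny}$, so that $\rho_n=\sum_la_la_{l-2n}$. Under (P), the $n$ terms with $0<l<2n$ dominate, and

$$
\rho_n=-\frac{8k^2}{G}\,n\,e^{-2\kappa n}[1+o(1)].\tag{5}
$$

We also define $\chi=2(\psi_0',L_-^{-1}\psi_0')$. This is the static susceptibility of the momentum $\langle\Psi^\dagger(-i\partial_y)\Psi\rangle$.

We prove (S) and (P) in two regimes, both with the choice $k=\sqrt{1-\Omega^2/16}$ of Ref. [8].

- **Regime A.** $G$ and $G_s$ are arbitrary and fixed, and $\Omega$ is sufficiently small.
- **Regime B.** $\gamma=G_s/G$ and $0<\Omega<\Omega_c$ are fixed, and $G$ is sufficiently small. Here $\Omega_c=4\sqrt{2\gamma/(1+2\gamma)}$ is the low-density boundary of the stripe phase [2,3].

*Proof of (S) in regime A.* At $\Omega=0$ we have $E\ge G/2$, with equality only for $(e^{iy},e^{-iy})^T/\sqrt2$ with arbitrary phases in the two components. For $\zeta=e^{iy}(\zeta_1+i\zeta_2)$, the two quadratic forms are

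$$
\langle\zeta_1'^2+\zeta_2'^2+2G\zeta_1^2\rangle\quad\text{and}\quad\langle\zeta_1'^2+\zeta_2'^2+2G_s\zeta_2^2\rangle,
$$

so this minimum is nondegenerate modulo the symmetries. For small $\Omega$, all minimizers lie near it. Use phase and translation to make the coefficients of $e^{iy}$ in $\Psi_\uparrow$ and $e^{-iy}$ in $\Psi_\downarrow$ positive. The implicit function theorem then gives a unique nondegenerate minimizer, and uniqueness makes it invariant under $\mathcal T$ and $\mathcal R$. As $\Omega\to0$, $\chi\to1/G_s$.

*Proof of (S) in regime B.* The lowest single-particle level consists of the states

$$
C_1(\cos\vartheta,-\sin\vartheta)^Te^{iy}+C_2(-\sin\vartheta,\cos\vartheta)^Te^{-iy},\qquad\sin2\vartheta=\Omega/4 .
$$

It is separated from the other levels by a gap independent of $G$, so the implicit function theorem eliminates them. By symmetry the remaining energy is an even function of $z=|C_1|^2-|C_2|^2$. Evaluating the interaction as in Ref. [3] gives

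$$
\text{const}+\tfrac12G(\gamma k^2-\Omega^2/32)z^2+O(G^2),
$$

with a smooth remainder. For $\Omega<\Omega_c$ its only minimum is the nondegenerate one at $z=0$, which proves (S). The momentum in this level equals $z$, so $\chi^{-1}=G(\gamma k^2-\Omega^2/32)+O(G^2)$.

## III. HIGH HARMONICS OF THE STRIPE

Let $\varepsilon=\omega$ in regime A and $\varepsilon=G$ in regime B.

**Theorem 1.** *In both regimes (P) holds, and $\rho_n<0$ for every $n\ge1$. Moreover, $G\rho_ne^{2\kappa n}=-8k^2n+O(1)$ uniformly in $n$ and small $\varepsilon$. As $\varepsilon\to0$,*

$$
G\rho_n=-c_n\varepsilon^n[1+o(1)]\quad(n\text{ fixed}),\qquad e^{-2\kappa}=\frac{\varepsilon}{R}[1+o(1)].\tag{6}
$$

*The numbers $c_n>0$ are determined by Eq. (9) in regime A and Eq. (10) in regime B, and $R$ is the radius of convergence of $\sum_nc_nz^n$.*

The proof continues the stripe to complex $y$ and compares it with a series whose coefficients are all positive.

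*Step 1: the limiting solution.* The function $\tilde\psi(y)=\psi_0(-y)$ is the analytic continuation of $\psi_0^*$. Define $T$ by $e^{iy}=\varepsilon^{-1/2}e^{kT}$. With $\Gamma=\sqrt\omega$ in regime A and $\Gamma=1$ in regime B, put

$$
u=\sqrt G\,\Gamma e^{-T}\psi_0,\qquad w=-\sqrt G\,\Gamma^{-1}e^{T}\tilde\psi,\qquad p=uw=-G\psi_0\tilde\psi .
$$

In the rest of this section primes denote $d/dT$. The GPE becomes

$$
u''=(\mu+p)u+\alpha w,\qquad w''=(\mu+p)w+\beta u,\tag{7}
$$

where $\alpha=\omega\Gamma^2e^{-2T}$ and $\beta=\omega\Gamma^{-2}e^{2T}$. These equations give

$$
p''=2u'w'+2(\mu+p)p+\alpha w^2+\beta u^2,\qquad (u'w')'=(\mu+p)p'+\alpha ww'+\beta uu' .
$$

Eliminating $u'w'$, we find

$$
p'''-4\mu p'-3(p^2)'=2(\partial_T+1)(\alpha w^2)+2(\partial_T-1)(\beta u^2).\tag{8}
$$

To take $\varepsilon\to0$, fix a small $r_0>0$ and use a weighted $\ell^1$ norm for the $a_l$.

- In regime A the weight is $(r_0/\varepsilon)^{|l-1|/2}$. This is an algebra norm for $e^{-iy}\psi_0$, and the Raman term has operator norm at most $r_0$. The linearization at $\Omega=0$ has the blocks $\left(\begin{smallmatrix}4j^2+G&G\\G&4j^2+G\end{smallmatrix}\right)$ on $l=1\pm2j$, $j\geq1$, whose inverses are bounded independently of the weight. Normalization and the $l=1$ equation fix $a_1$ and $\mu$.
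- In regime B the weight is $(r_0/\varepsilon)^{(|l|-1)/2}$. The cubic term is at most $r_0$ times the cube of the norm, and the linear part is boundedly invertible on $|l|\ge3$.

In each case the contraction principle gives a solution with uniformly bounded norm. It equals $\psi_0$ by local uniqueness in the unweighted norm. Hence $u$ and $w$ converge locally uniformly, on the half-plane $|e^{2kT}|<r_0$, to the following series solutions of Eq. (7). We write $q=\sum_{n\ge1}c_ne^{2nkT}$ for the nonconstant part of the limiting $p$.

In regime A the limit has $k=1$, $\mu=G$, $\alpha=0$ and $p=q-G$. Also $u=\sqrt G\sum_{n\ge0}u_ne^{2nT}$ with $u_0=1$. Equations (7) and (8) give

$$
\begin{aligned}
(4n^2+2G)c_n&=3\sum_{i=1}^{n-1}c_ic_{n-i}+G\Big(2-\frac1n\Big)\sum_{i=0}^{n-1}u_iu_{n-1-i},\\
4n^2u_n&=\sum_{i=1}^nc_iu_{n-i}.
\end{aligned}\tag{9}
$$

Thus all $c_n$ and $u_n$ are positive. The series $u+w$ has no constant term and obeys $(u+w)''=q(u+w)+\beta u$, so its coefficients are positive too.

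In regime B the limit has $\mu=-\Omega^2/16$ and $p=q$. Here $e^Tu=\sum A_le^{lkT}$ and $e^{-T}w=\sum B_le^{lkT}$, summed over odd $l\ge1$, with $A_1=\cos\vartheta$ and $B_1=\sin\vartheta$. For $l\ge3$,

$$
\begin{pmatrix}(lk-1)^2-\mu&-\omega\\-\omega&(lk+1)^2-\mu\end{pmatrix}\begin{pmatrix}A_l\\B_l\end{pmatrix}=\sum_{n=1}^{(l-1)/2}c_n\begin{pmatrix}A_{l-2n}\\B_{l-2n}\end{pmatrix},\qquad c_n=\sum_{l+l'=2n}A_lB_{l'} .\tag{10}
$$

The matrix is positive definite because $\mu$ is the band minimum. Its off-diagonal entries are negative, so its inverse has positive entries. Again all coefficients are positive.

Both limits therefore have the following properties.

1. Every $c_n$ is positive, and $u>0$ on the real axis.
2. Where the series converge, $|u|+|w|$ at $T$ is at most three times its value at $\mathrm{Re}\,T$.
3. For a constant $c$, the series $q''+cq-3q^2$ has at most finitely many negative coefficients. This follows from Eq. (8).

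*Step 2: a singularity on the real axis.* The abscissa of convergence $T_\infty$ of $q$ is finite. Otherwise $q$ would outgrow every exponential, and property 3 would give $q''\ge q^2$ for large $T$, forcing blow-up. Given $p$, Eq. (7) is linear, so $u$ and $w$ are regular for $\mathrm{Re}\,T<T_\infty$.

By Pringsheim's theorem, a power series with nonnegative coefficients is singular at the positive point of its circle of convergence [15]. If $q$ stayed bounded as $T\uparrow T_\infty$, so would $u,w,u',w'$, and the solution would continue past $T_\infty$. Hence $q\uparrow\infty$.

Near $T_\infty$, introduce

$$
X=\sqrt{2/p},\quad h=\tfrac12\ln(u/w),\quad j=h',\quad b=\frac{X'^2-1}{X^2},\quad\Phi_\pm=\tfrac12(\alpha e^{-2h}\pm\beta e^{2h}).
$$

With $H=\mu-j^2+\Phi_+$, Eq. (7) becomes

$$
j'=2\frac{X'}Xj+\Phi_-,\qquad b'=2\frac{X'}X(b-H).
$$

On the real axis $X$ decreases to zero, so

$$
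(j^2+\Phi_+)'=4(X'/X)j^2-2\Phi_-\le2\Phi_+ .
$$

It follows that $j$, $h$ and $H$ stay bounded, and that $h$ has a limit $h_\infty$. With $X$ as the independent variable and $X'=-(1+bX^2)^{1/2}$, the system is

$$
\frac{dT}{dX}=\frac1{X'},\quad\frac{dh}{dX}=\frac j{X'},\quad\frac{d}{dX}\frac{j}{X^2}=\frac{\Phi_-}{X^2X'},\quad\frac d{dX}\frac b{X^2}=-\frac{2H}{X^3}.\tag{11}
$$

The last equation shows that $b$ is also bounded.

*Step 3: the singularity is a stable pole to leading order.* Let $C_1-1$ bound $|j|$ and $|b|$ on the real orbit near $T_\infty$. Let $C_2-1$ bound $|\mu|+|\Phi_+|+|\Phi_-|$ on a fixed complex neighborhood of $(T_\infty,h_\infty)$. Start at a small $X_1>0$, follow the circle $|X|=X_1$ through an angle smaller than $\pi$, and then move radially toward zero. As long as $(T,h)$ stays in this neighborhood and $|bX^2|\le1/2$, Eq. (11) gives

$$
|j|\le C_1+2(\pi+1)C_2X_1\le C_1+1,\qquad|b|\le C_1+(2\pi+1)[C_2+(C_1+1)^2].
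$$

Meanwhile $T$ and $h$ move by $O(X_1)$. For small $X_1$, neither condition can therefore fail. The same estimates apply to every solution with nearby coefficients and nearby real data at $X_1$.

On the slit disk we obtain $T=T_*-X+O(X^3)$ and $h=h_*+O(X)$, with $T_*$ and $h_*$ real and continuous in the data. Rouché's theorem inverts the first relation. With $\tau=T_*-T$, in the sector $|\tau|<X_1/2$, $|\arg\tau|<3\pi/4$,

$$
u=\frac{u_*}\tau+O(1),\qquad w=\frac{w_*}\tau+O(1),\qquad p=\frac2{\tau^2}+O(1),\tag{12}
$$

where $u_*,w_*>0$ and $u_*w_*=2$. The error bounds are uniform for these nearby solutions.

*Step 4: no other singularity is equally close.* Suppose the limiting solution is singular at $T_\infty+i\phi$, with $0<\phi<\pi/k$. Consider $(\hat u,\hat w)(z)=\eta\,(u,w)(T_\infty+i\phi-\eta z)$ as $\eta\downarrow0$. Property 2 and Eq. (12) bound these functions by $C/\mathrm{Re}\,z$. Every subsequential limit on $\mathrm{Re}\,z>0$ solves

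$$
\hat u_{zz}=\hat u^2\hat w,\qquad\hat w_{zz}=\hat w^2\hat u .
$$

The first integrals $\hat u\hat w_z-\hat u_z\hat w$ and $\hat u_z\hat w_z-\hat u^2\hat w^2/2$ vanish, by decay as $\mathrm{Re}\,z\to\infty$. So either the limit is zero, or both components are multiples of $1/(z+a)$, with product $2/(z+a)^2$ and $\mathrm{Re}\,a\ge0$.

Except in the case $a=0$, the limit is regular on $0\le z\le1$. Continuous dependence for the rescaled equations would then make $T_\infty+i\phi$ a regular point. Thus $a=0$ for every subsequence, and for real $T=T_\infty-\tau$,

$$
d(T)\equiv q(T)-\mathrm{Re}\,q(T+i\phi)=o(\tau^{-2}).
$$

However, $d=\sum_nc_n(1-\cos2nk\phi)e^{2nkT}$ is positive and increasing. Property 3 and the inequality $\mathrm{Re}(q^2)\le(\mathrm{Re}\,q)^2$ give

$$
d''\ge3d(2q-d)-Cd-C\ge11\,d/\tau^2
$$

for small $\tau$. Since $\frac52\cdot\frac72<11$, comparison gives $d\ge\text{const}\cdot\tau^{-5/2}$ with a positive constant. This is a contradiction.

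*Step 5: the actual stripe.* Outside a small disk around $T_\infty$, the limiting solution is regular slightly beyond $\mathrm{Re}\,T=T_\infty$ over one full period. By continuous dependence, so is the actual solution for small $\varepsilon$. Inside the disk it obeys Eq. (12), with $T_*\to T_\infty$.

Set $\kappa=kT_*+\frac12\ln(1/\varepsilon)$. After subtracting multiples of $1/\sinh(\kappa-iy)$, both $\psi_0$ and $\tilde\psi$ are bounded for $0\le\mathrm{Re}(iy)<\kappa$. By Parseval's identity, the Fourier coefficients of the remainders, multiplied by $e^{\kappa l}$, tend to zero. This gives (P), with $Ga_+a_-=4k^2u_*w_*=8k^2$.

Likewise $p-2k^2/\sinh^2(\kappa-iy)$ is bounded near $\mathrm{Re}(iy)=\kappa$, uniformly in $\varepsilon$. Hence $G\rho_ne^{2\kappa n}=-8k^2n+O(1)$, so $\rho_n<0$ beyond an index independent of $\varepsilon$. Convergence to the limiting series gives Eq. (6), with $R=e^{2kT_\infty}$, and fixes the sign of the remaining $\rho_n$. ∎

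As a check, $c_1=G/(4+2G)$ in regime A gives the stripe contrast $\Omega/(4+2G)$, in agreement with Eq. (18) of Ref. [14].

## IV. $\mathbb Z_n$ SYMMETRY BREAKING AND DEGENERATE GROUND STATES

We now turn on the lattice and assume (S). Let $\Psi_\theta$ be the spinor built from $\psi_\theta(y)=\psi_0(y+\theta)$, and put $\xi_\theta=\partial_\theta\psi_\theta$. Integration by parts gives

$$
|\langle V\Psi^\dagger\Psi\rangle|\le C\,\frac{|V_0|}{n}\,\|\Psi\|_{H^1}^2 .
$$

For small $|V_0|/n$, all ground states therefore lie near the family $\Psi_\theta$, up to phase.

A neighborhood of this family is covered, up to phase, by slices of normalized states orthogonal to $i\Psi_\theta$ and $\partial_\theta\Psi_\theta$. By (S) and the implicit function theorem, each slice has a unique critical point near $\Psi_\theta$, which is its minimum. Uniqueness makes this point $\mathcal T$-invariant. Call it $\psi(\theta)$, and call its energy $W(\theta)$. It is a nondegenerate critical point of

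$$
\mathcal L(\psi,\mu,\lambda;\theta)=E-\mu(\langle|\psi|^2\rangle-1)-2\lambda(\xi_\theta,\psi).\tag{13}
$$

Since $W'=-2\lambda(\partial_\theta\xi_\theta,\psi)$ and the last factor is close to $-\langle|\psi_0'|^2\rangle$, critical points of $W$ are exactly the stationary states in this neighborhood. By $\mathcal R$ and lattice translations, $W$ is even and has period $\pi/n$.

**Theorem 2.** *Assume (S) and (P), and fix $V_0\ne0$. As $n\to\infty$,*

$$
W(\theta)=\text{const}+V_0\rho_n\,[\cos2n\theta+e_n(2n\theta)],\qquad\|e_n\|_{C^2}=O(n^{-1/2}).\tag{14}
$$

*For large $n$ there are exactly $n$ ground states up to global phase, related by lattice translations. The energy barrier per particle between them is $(16k^2|V_0|/G)\,n\,e^{-2\kappa n}[1+o(1)]$.*

*Step 1: norms.* Consider functions $F(Y,Z)=\sum F_{lj}e^{ilY+ijZ}$ with real coefficients, evaluated on the line $(Y,Z)=(y+\theta,2ny)$. On such functions $\partial_y$ acts as $D=\partial_Y+2n\partial_Z$, and $V=V_0\cos Z$. Let $\delta=\Lambda/n$, where $\Lambda$ is a large constant chosen below, and define

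$$
\|F\|_\sigma=\sum|F_{lj}|e^{\sigma|l|},\qquad[F]_s=\sup_{\delta\le\tau\le\kappa}\tau^s\|F\|_{\kappa-\tau}.
$$

Then $[FF']_{s+s'}\le[F]_s[F']_{s'}$. For $s'\ge s$ we have $[F]_{s'}\le C[F]_s$ and $[F]_s\le\delta^{s-s'}[F]_{s'}$. Property (P) gives $[\psi_0]_1\le C$.

*Step 2: a linear estimate.* Put $\nu=9/4$, and evaluate $L_+$ at $\psi_0$ with $V=0$. Among functions of $Y$ with real coefficients, the problem

$$
L_+\varphi-m\psi_0=r,\qquad(\psi_0,\varphi)=d
$$

has a unique solution by (S), because the zero mode $\psi_0'$ has imaginary coefficients. We claim that, uniformly in $\delta$,

$$
[\varphi]_\nu+|m|\le C([r]_{\nu+2}+|d|).\tag{15}
$$

Normalize the sum on the right to one. Invertibility and the equation give $\sum l^2|\varphi_l|+|m|\le C$. Define

$$
M_\pm(t)=\sum_l|\varphi_l|e^{\pm lt},\qquad U_\pm(t)=\sum_l|a_l|e^{\pm lt},\qquad\tau=\kappa-t .
$$

The $M_\pm$ are finite for $0\le t<\kappa-\delta$, since $\varphi$ solves a linear equation with coefficients analytic in that strip. Taking absolute values of Fourier coefficients gives, for any small $\eta>0$,

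$$
(1-\eta)k^2M_\pm''\le2GU_+U_-M_\pm+GU_\pm^2M_\mp+C_\eta(M_++M_-)+C\tau^{-\nu-2}.
$$

By (P), $U_\pm\sim a_\pm/(2\tau)$ and $3Ga_+a_-/4=6k^2$. So $M=M_+/a_++M_-/a_-$ obeys

$$
M''\le7M/\tau^2+C\tau^{-\nu-2}
$$

for $\tau$ below a fixed $\tau_1$. For $\tau\ge\tau_1$, Gronwall's inequality bounds $M$ and $M'$. Since $\nu(\nu+1)>7$, a large multiple of $\tau^{-\nu}$ dominates $M$ for $\tau<\tau_1$. This proves Eq. (15).

*Step 3: an approximate solution.* Let $\Pi_0$ average over $Z$, and let $\Pi$ project onto the modes with $j\ne0$ and $|l|\le3n/2$. These modes have $|l+2nj|\ge n/2$, so $\|K^{-1}\Pi\|\le C/n^2$.

We seek $F=f(Y)+h(Y,Z)$ with $h=\Pi h$, $f=\psi_0+\varphi$ and $\mu=\mu_0+m$, where $\mu_0$ is the lattice-free chemical potential. We impose normalization and the two projections of the GPE:

$$
\begin{aligned}
&h=-K^{-1}\Pi\,[N(f+h)-N(f)+V(f+h)],\\
&Kf+N(f)=-J,\qquad J=\Pi_0[N(f+h)-N(f)+Vh],\\
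&2(\psi_0,\varphi)=-\sum|\varphi_l|^2-\sum|h_{lj}|^2 .
\end{aligned}\tag{16}
$$

On bounded sets in $[\cdot]_1$, the Lipschitz constant of $N$ is at most $C\delta^{-2}$. The first map in Eq. (16) thus has Lipschitz constant at most $C/\Lambda^2+O(n^{-2})$ in $h$, and we fix $\Lambda$ to make it a contraction. Its solution has $[h]_1=O(n^{-2})$, with Lipschitz constant $O(n^{-2})$ in $(f,\mu)$.

The terms of $N(f+h)-N(f)$ linear in $h$ vanish under $\Pi_0$. Therefore $[J]_3=O(n^{-2})$, and its Lipschitz constant has the same order. Next, write

$$
Kf+N(f)=L_+\varphi-m\psi_0+Q,\qquad[Q]_{\nu+2}\le C([\varphi]_1+|m|)[\varphi]_\nu .
$$

The corresponding bound holds for differences, and $[\varphi]_1\le Cn^{5/4}[\varphi]_\nu$. By Eq. (15), the last two lines of Eq. (16) define a contraction on a ball $[\varphi]_\nu+|m|\le Cn^{-2}$, with Lipschitz constant $O(n^{-3/4})$.

This solves Eq. (16). Let $r=KF+N(F)+VF$ be the residual. In the norm $\|\cdot\|=\|\cdot\|_{\kappa-\delta}$ we have

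$$
\|\varphi\|=O(n^{1/4}),\qquad\|h\|=O(n^{-1}),\qquad\|f\|,\ \|Kh\|,\ \|J\|,\ \|r\|=O(n).\tag{17}
$$

*Step 4: comparison with the exact energy.* Put $\psi^a(y)=F(y+\theta,2ny)$. It differs from $\psi_\theta$ by $O(1/n)$ in $H^1$. The residual contains only modes with $|l|>3n/2$, so on the line it is $O(ne^{-3\kappa n/2})$.

Averaging along the line selects the modes with $l=-2nj$. The $j=0$ part of $\langle|\psi^a|^2\rangle-1$ vanishes by Eq. (16). The $j=0$ part of $(\xi_\theta,\psi^a)$ vanishes because $f$ has real coefficients. By Eq. (17), both constraints are therefore satisfied up to $O(ne^{-2\kappa n})$.

So $(\psi^a,\mu,0)$ is an approximate critical point of $\mathcal L$, whose Hessian is uniformly invertible there. The error in a critical value is quadratic in the gradient, and thus

$$
W(\theta)=\mathcal L(\psi^a,\mu,0;\theta)+O(n^2e^{-3\kappa n}).\tag{18}
$$

The same estimates hold for $|\mathrm{Im}\,\theta|\le1/n$ when $\psi$ and $\psi^*$ are continued independently. By Cauchy's formula, each $\theta$ derivative of the error costs only a factor $O(n)$.

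*Step 5: the pinning term.* Up to $D$-derivatives, which average to zero, the density of $\mathcal L(\psi^a,\mu,0;\theta)$ is $\mathcal E_0(Y)+V|f|^2+\mathcal E_1$. The last part consists of

$$
-2\,\mathrm{Re}(h^*J),\qquad\mathrm{Re}(h^*Kh),\qquad V\big(2\,\mathrm{Re}(f^*h)+|h|^2\big),
$$

and the remaining terms at least quadratic in $h$, which contain no derivatives. Equation (17) gives $\|\mathcal E_1\|=O(1)$. Its contribution to the harmonic $e^{2ijn\theta}$ is therefore $O(e^{-2n|j|(\kappa-\delta)})$.

The part $\mathcal E_0$ contributes a constant. The part $V|f|^2$ contributes $V_0\cos2n\theta$ times the coefficient of $e^{2inY}$ in $|f|^2$. Since $|a_l|\le Ce^{-\kappa|l|}$, that coefficient differs from $\rho_n$ by at most

$$
e^{-2n(\kappa-\delta)}\big(C\|\varphi\|+\|\varphi\|^2\big)=O(n^{1/2}e^{-2\kappa n}).
$$

Comparison with Eq. (5) proves Eq. (14).

Evenness and periodicity make $\theta=0$ and $\theta=\pi/2n$ critical points of $W$. Equation (14) shows that they are nondegenerate and are the only ones in a period. There are thus $n$ minima in $[0,\pi)$. They are distinct states, because Eq. (5) implies that $|\psi_0|^2$ has minimal period $\pi$.

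A path between two minima must either cross a slice where $W$ is maximal or leave the neighborhood at an energy cost independent of $n$. The barrier is therefore $\max W-\min W=2|V_0\rho_n|[1+o(1)]$. ∎

## V. ELEMENTARY EXCITATIONS OF THE $\mathbb Z_n$ SUPERSOLID

Linearizing the time-dependent GPE about a ground state gives

$$
\partial_t\zeta_+=L_-\zeta_-,\qquad\partial_t\zeta_-=-L_+\zeta_+ .
$$

These are the Bogoliubov equations of Ref. [8] at zero quasimomentum. The gauge mode is $L_-\psi=0$, and $L_-$ is uniformly positive on $\psi^\perp$ for small $|V_0|/n$. The lowest remaining frequency is the pseudo-Goldstone gap,

$$
\Delta_n^2=\min_{\zeta\perp\psi}\frac{(\zeta,L_+\zeta)}{(\zeta,L_-^{-1}\zeta)} .\tag{19}
$$

**Theorem 3.** *Assume (S) and (P), and fix $V_0\neq0$. Then*

$$
\Delta_n^2=\frac{4n^2|V_0\rho_n|}{\chi}\,[1+O(n^{-1/2})],\tag{20}
$$

*and Eq. (1) holds. In regimes A and B, the relative error in Eq. (1) is $O(n^{-1/2})$.*

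*Proof.* Let $v=\partial_\theta\psi(\theta)$ at a minimum of $W$, where $\lambda=0$. Differentiating the stationarity conditions of Eq. (13) gives

$$
v\perp\psi,\qquad L_+v\in\mathrm{span}\{\psi,\xi_\theta\},\qquad(v,L_+v)=W''/2 .
$$

The implicit function theorem gives $v=\xi_\theta+O(|V_0|/n)$ in $H^1$. Hence

$$
\chi_n\equiv2(v,L_-^{-1}v)=\chi+O(|V_0|/n).
$$

Every $\zeta\perp\psi$ is a multiple of $v$ plus a vector $\zeta_\perp$ orthogonal to $\psi$ and $\xi_\theta$. By (S), $L_+$ is uniformly positive on such vectors, so the quotient in Eq. (19) is bounded below on them. For $\zeta=v+\zeta_\perp$ the numerator has no cross term, and with $x=\langle|\zeta_\perp|^2\rangle^{1/2}$ the quotient is at least

$$
\frac{W''/2+cx^2}{\chi_n/2+Cx+Cx^2}\ge\frac{W''}{\chi_n}\,[1-O(W'')],
$$

where $c>0$. The choice $\zeta=v$ gives the upper bound $\Delta_n^2\le W''/\chi_n$. Inserting Eq. (14) proves Eq. (20), and Eq. (5) then gives Eq. (1). Theorem 1 supplies the error estimate in regimes A and B. ∎

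The prefactor of $\Delta_n^2$ has a simple origin. A factor $n^2$ comes from the curvature of $\cos2n\theta$, and a factor $n$ comes from the double pole of the density. The effective mass $m^*$ that Ref. [8] compares with the gap is proportional to $n^2V_0\rho_n$. Equation (20) shows that the gap scales as $|m^*|^{1/2}$.

*Exponential decay from (S) alone.* A periodic solution of the GPE is analytic in some strip. Let $\kappa$ be the maximal half-width and fix $0<\sigma<\kappa$. Repeat Sec. IV with the single norm $\|\cdot\|_\sigma$, in which $\psi_0$ is bounded. The linear estimate now follows from Gronwall's inequality alone, and the factor $n^{-2}$ makes both maps contractions. Steps 4 and 5 give $W''=O(n^2e^{-2\sigma n})$. Since $\Delta_n^2\le W''/\chi_n$ at every ground state,

$$
\limsup_{n\to\infty}\frac{\ln\Delta_n}{n}\le-\kappa .\tag{21}
$$

A power law is therefore excluded for every nondegenerate stripe, at every fixed lattice depth.

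*Weak lattices at fixed $n$.* The reduction in Eq. (13) gives

$$
W=\text{const}+V_0\rho_n\cos2n\theta+O(V_0^2)
$$

in $C^2$. In regimes A and B, Theorem 1 guarantees that $\rho_n\ne0$. For every $n\ge1$ and sufficiently small $V_0\neq0$, there are thus exactly $n$ ground states, and Eq. (20) holds with relative error $O(V_0)$. To leading order in $V_0$ and then in $\varepsilon$,

$$
\Delta_n^2\simeq4n^2|V_0|\,c_n\times
\begin{cases}
(G_s/G)\,(\Omega/2)^n&\text{in regime A},\\[2pt]
(\gamma k^2-\Omega^2/32)\,G^n&\text{in regime B}.
\end{cases}\tag{22}
$$

For example, Eq. (9) gives in regime A

$$
\Delta_1^2\simeq\frac{|V_0|G_s\Omega}{2+G},\qquad\Delta_2^2\simeq\frac{3|V_0|G_sG(4+G)\,\Omega^2}{4(8+G)(2+G)^2}.
$$

## VI. CONCLUSION

We have replaced the two competing fits for the pseudo-Goldstone gap of the $\mathbb Z_n$ supersolid by the asymptotic law $\Delta_n\propto|V_0|^{1/2}n^{3/2}e^{-\kappa n}$, including its constant. The same analysis counts the ground states and gives the barrier between them. These results hold at any fixed lattice depth once $n$ is large.

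The results concern mean-field theory in the class of commensurate states used in Ref. [8]. They do not address competition with incommensurate states in an infinite system. We have not computed how small $\Omega$ or $G$ must be in regimes A and B, and we have not verified (S) or (P) at the numerical parameters of Ref. [8]. Outside these regimes, Eq. (1) is conditional on (S) and (P), while the exponential bound (21) needs only (S). Whether (P) holds throughout the stripe phase at every density remains open.
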